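\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,indentfirst}
\def\rb{\mathrm{rb}}
\def\id{\mathrm{id}}
\def\charr{\mathrm{char}\,}
\def\Spec{\mathrm{Spec}\,}

\begin{document}

\begin{center}
{\Large
A short proof of the spectral theorem\\ for Rota---Baxter operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V.~Gubarev proved that a Rota---Baxter operator $R$ of weight~$\lambda$
on a finite-dimensional unital algebra has no eigenvalues other than $0$ and $-\lambda$,
and he bounded the degree of its minimal polynomial.
We derive both assertions from one commutator identity in a few lines,
for all weights and all characteristics at once.
The identity shows that if a monic polynomial of degree~$n$ in $R$ annihilates the unit,
then $R^n(R+\lambda\id)^n = 0$.
We also recover the theorem for algebraic algebras in characteristic zero
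and show that the degree $2n$ cannot be lowered.
\end{abstract}

\section{Introduction}

Let $A$ be an algebra, not necessarily associative, over a field~$F$, and let $\lambda\in F$.
A~Rota---Baxter operator (RB-operator) of weight~$\lambda$ on $A$
is a linear map $R\colon A\to A$ such that
\begin{equation}\label{RB}
R(x)R(y) = R( R(x)y + xR(y) + \lambda xy ),\quad x,y\in A.
\end{equation}
These operators go back to G.~Baxter~\cite{Baxter} and G.-C.~Rota~\cite{Rota};
see~\cite{Guo} for the general theory.

The presence of a unit strongly restricts their spectrum.
For weight zero and $\charr F = 0$, V.~Gubarev~\cite{Unital} showed that they are nilpotent
on unital algebraic algebras which are associative, alternative, or Jordan.
In~\cite{Spectrum}, he treated arbitrary weights and introduced
the Rota---Baxter $\lambda$-index $\rb_\lambda(A)$.
This is the least $m$ such that each RB-operator $R$ of weight~$\lambda$ on~$A$
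satisfies $R^k(R+\lambda\id)^{m-k} = 0$ for some $0\leq k\leq m$,
and it is $\infty$ if there is no such~$m$.
The central result of~\cite{Spectrum} is the following.

\medskip
{\bf Main Theorem}~\cite{Spectrum}.
Suppose that $F$ is any field, $\lambda\in F$, and $A$ is a unital $F$-algebra of finite dimension.

a) Each RB-operator $R$ of weight~$\lambda$ on $A$ satisfies
$R^k(R+\lambda\id)^l = 0$ for some $k,l\geq0$. Hence, $\Spec(R)\subset\{0,-\lambda\}$.

b) For a suitable natural number $n$, each RB-operator $R$ of weight~$\lambda$ on $A$ satisfies
$R^k(R+\lambda\id)^{n-k}(1) = 0$ with some $0\leq k\leq n$ depending on~$R$.
For every $n$ with this property, $\rb_\lambda(A)\leq 2n$.
\medskip

For $\charr F = 0$, the theorem is extended in~\cite{Spectrum} to algebraic algebras,
that is, to algebras whose finitely generated subalgebras are finite-dimensional.
For the associative case of the inclusion in~a), the paper~\cite{Alhussein} also credits
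J.\,B.~Miller~\cite{Miller66,Miller69}, whose papers we have not consulted.
The theorem has been applied to double Lie algebras~\cite{GonGub},
and its analogue for groups is studied in~\cite{Savelyev}.

The proof in~\cite{Spectrum}, the only proof of the full statement known to us,
has four cases, according to whether the weight and the characteristic are zero.
It first shows that the elements $R^j(1)$ generate a commutative associative subalgebra.
It then analyses the linear relations among them by means of an explicit product formula,
using Stirling numbers in characteristic zero,
and Lucas' theorem and a pigeonhole argument in positive characteristic.
A further lemma on the kernels of the powers of $R$ carries the conclusion from $1$ to the whole algebra.

We replace all these steps by one observation.
Let $L_x$ be the left multiplication by~$x$.
Commuting $L_{R^j(1)}$ with $R$ exactly $j$ times gives $R^j(R+\lambda\id)^j$,
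and commuting once more gives zero.
So $n$ commutations turn a monic linear relation of degree $n$ among the elements $R^j(1)$
into the equality $R^n(R+\lambda\id)^n = 0$.

The starting point is known.
The rearrangement of~\eqref{RB} that we use occurs in~\cite[proof of Lemma~8]{Spectrum}.
Its special case $[L_{R(1)},R] = R(R+\lambda\id)$ is stated for $\lambda = 1$ in~\cite[\S3]{Extremal},
with a reference to~\cite{Unital};
for $\lambda = 0$ it is the relation of the Jordan plane, used for Rota---Baxter modules in~\cite{QiaoPei}.
Iterating a commutator until only a leading term survives is the classical device
associated with Jacobson's lemma~\cite{Jacobson} and the Kleinecke---Shirokov theorem~\cite{Kleinecke,Shirokov}.
Applied to $L_{R(1)}^n$, it produces a factor $n!$, which may vanish in~$F$.
Our contribution is to apply it to $L_{R^n(1)}$ instead, where no such factor appears.

In~\S2, we prove the commutator identity, and in~\S3 (Theorem~1) we deduce the Main Theorem.
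In~\S4 (Theorem~2), we treat algebraic algebras in characteristic zero.
In~\S5, which is not needed for the proofs, we show that the bound in Theorem~1 is sharp.
No result of the cited papers is used.

\section{Preliminaries}

Let $R$ be an RB-operator of weight~$\lambda$ on an algebra~$A$.
Put $L_x(y) = xy$, and for a linear map $T\colon A\to A$ put $D(T) = TR - RT$.

\medskip
{\bf Lemma 1}.
For all $x\in A$ and $j\geq0$,
\begin{equation}\label{Key}
D^j(L_{R^j(x)}) = R^j L_x (R+\lambda\id)^j.
\end{equation}

{\sc Proof}.
By~\eqref{RB}, we have $R(x)R(y) - R(R(x)y) = R(x(R(y)+\lambda y))$ for all $y$, that is,
\begin{equation}\label{Step}
D(L_{R(x)}) = RL_x(R+\lambda\id).
\end{equation}
The case $j = 0$ of~\eqref{Key} is trivial.
Assume~\eqref{Key} for some $j$ and all $x$, and apply it to $R(x)$.
Since $D(PTQ) = PD(T)Q$ whenever $P$ and $Q$ commute with~$R$, we get from~\eqref{Step}
$$
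D^{j+1}(L_{R^{j+1}(x)})
 = D\big(R^jL_{R(x)}(R+\lambda\id)^j\big)
 = R^{j+1}L_x(R+\lambda\id)^{j+1}. \eqno\square
$$

\section{Main Theorem in arbitrary characteristic}

{\bf Theorem 1}.
Let $R$ be an RB-operator of weight~$\lambda$ on a unital algebra $A$ of any dimension over a field~$F$.
Suppose that $f(R)(1) = 0$ for a monic polynomial $f\in F[t]$ of degree~$n$. Then

a) $R^n(R+\lambda\id)^n = 0$ on $A$,

b) $R^k(R+\lambda\id)^{n-k}(1) = 0$ for some $0\leq k\leq n$.

\medskip
{\sc Proof}.
a) Since $L_1 = \id$, Lemma~1 gives $D^j(L_{R^j(1)}) = R^j(R+\lambda\id)^j$.
This operator commutes with $R$, so $D^n(L_{R^j(1)}) = 0$ for all $j<n$. Therefore,
$$
0 = D^n(L_{f(R)(1)}) = D^n(L_{R^n(1)}) = R^n(R+\lambda\id)^n.
$$

b) The ideal $\{g\in F[t]\mid g(R)(1) = 0\}$ contains $f$ and, by~a), it contains $t^n(t+\lambda)^n$.
So its monic generator is $t^k(t+\lambda)^l$ with $k+l\leq n$,
and this polynomial divides $t^k(t+\lambda)^{n-k}$. \hfill $\square$

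\medskip
{\sc Proof of the Main Theorem}.
Apply Theorem~1 to the characteristic polynomial of~$R$.
This gives part~a) and the first assertion of~b), with $n = \dim A$.
Now let $n$ be any number with the property stated in~b).
By Theorem~1a with $f = t^k(t+\lambda)^{n-k}$,
every RB-operator $R$ of weight~$\lambda$ on $A$ satisfies $R^n(R+\lambda\id)^n = 0$.
Thus, $\rb_\lambda(A)\leq 2n$. \hfill $\square$

\medskip
{\bf Remark 1}.
The proof of Theorem~1a uses only a left unit and involves no division.
So it holds for algebras with a left unit over any commutative ring.

\medskip
{\bf Remark 2}.
In characteristic zero, the relation $[L_{R(1)},R] = R(R+\lambda\id)$ and Jacobson's lemma
already give part~a) of the Main Theorem.
In characteristic $p>0$, this relation alone says nothing about the eigenvalues.
Indeed, take any $\mu\in F$, and consider on $F[t]/((t-\mu)^p)$ the multiplication $T$ by~$t$
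and the operator $X = t(t+\lambda)\frac{d}{dt}$.
Then $[X,T] = T(T+\lambda\id)$, while $\Spec(T) = \{\mu\}$.
This is why we need~\eqref{Key} for all~$j$.

\section{Algebraic algebras in characteristic zero}

Define the powers of $x\in A$ by $x^0 = 1$ and $x^{j+1} = xx^j$.
We say that $A$ is algebraic of degree at most~$N$ if
$1,x,\ldots,x^N$ are linearly dependent for every $x\in A$.
The next statement is~\cite[Theorem~1]{Spectrum}.

\medskip
{\bf Theorem 2}.
Let $A$ be a unital algebra over a field $F$ of characteristic zero, and let $\lambda\in F$.

a) If $A$ is algebraic, then part a) of the Main Theorem holds for~$A$.

b) If $A$ is algebraic of degree at most $N$, then part b) of the Main Theorem holds for $A$,
and one may take $n = N$.

\medskip
{\sc Proof}.
Let $R$ be an RB-operator of weight~$\lambda$ on $A$, and put $a = R(1)$.
By~\eqref{Step}, we have $L_aR = RL_a + R^2 + \lambda R$.
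Starting from $a\cdot 1 = R(1)$, we obtain by induction on $j$
$$
aR^j(1) = (j+1)R^{j+1}(1) + j\lambda R^j(1).
$$
Hence, $a^j = g_j(R)(1)$ for a polynomial $g_j$ of degree $j$ with leading coefficient $j!\neq0$.
So a nontrivial linear relation among $1,a,\ldots,a^N$ gives a nonzero polynomial $f$
of degree at most $N$ with $f(R)(1) = 0$.
Multiplying by a scalar and a power of~$t$, we make $f$ monic of degree~$N$, and Theorem~1 applies.

In case~a), such a relation exists for some $N$, because $1$ and $a$ generate a finite-dimensional subalgebra.
In case~b), it exists with the same $N$ for all~$R$,
and the bound on $\rb_\lambda(A)$ follows from Theorem~1a as in~\S3. \hfill $\square$

\section{Sharpness of the bound}

For every field $F$, every $\lambda\in F$, and every $n\geq1$, we construct an RB-operator $R$ of weight~$\lambda$
on a finite-dimensional unital algebra such that $R^n(1) = 0$ and the minimal polynomial of $R$ is $t^n(t+\lambda)^n$.
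Thus, Theorem~1a cannot be improved.

\medskip
{\bf Example 1}.
Let $\lambda\neq0$, let $B = F\oplus F\varepsilon$ with $\varepsilon^2 = 0$,
and let $A = B^n$ with the componentwise product.
For $x\in A$ with components $x_i = \alpha_i+\beta_i\varepsilon$, put
$$
z_i = \lambda\sum_{j<i}\alpha_j - \lambda\varepsilon\sum_{j\geq i}\beta_j,\quad 1\leq i\leq n+1,
\qquad R(x) = (z_1,\ldots,z_n).
$$
The sequence $(z_i)$ is uniquely determined by the conditions
$z_{i+1}-z_i = \lambda x_i$, $z_1\in F\varepsilon$, and $z_{n+1}\in F$.
If $(w_i)$ corresponds in the same way to $y\in A$, then $z_1w_1\in F\varepsilon$, $z_{n+1}w_{n+1}\in F$, and
$$
z_{i+1}w_{i+1} - z_iw_i = \lambda(z_iy_i + x_iw_i + \lambda x_iy_i).
$$
By uniqueness, \eqref{RB} holds.
The operator $R$ on $F^n$ and the operator $R+\lambda\id$ on $\varepsilon F^n$
have strictly triangular matrices with nonzero entries next to the diagonal.
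So both are nilpotent of index exactly~$n$.
Hence, $R^n(1) = 0$, and the minimal polynomial of $R$ is $t^n(t+\lambda)^n$.

\medskip
{\bf Example 2}.
Let $\lambda = 0$. Consider the commutative algebra with the basis
$u_0,\ldots,u_{n-1}$, $v_{-n},\ldots,v_{n-1}$ and the product
$$
u_iu_j = \binom{i+j}{i}u_{i+j},\quad
u_iv_j = \binom{i+j}{i}v_{i+j},\quad
v_iv_j = 0.
$$
Here $u_m = v_m = 0$ for $m\geq n$, and $\binom{m}{i}$ is the integer $m(m-1)\ldots(m-i+1)/i!$ for any $m\in\mathbb{Z}$.
The unit is $u_0$.
The formulas remain true when $i$ or $j$ equals~$n$;
for $u_nv_j$ with $-n\leq j<0$, this is because $\binom{n+j}{n} = 0$.
Put $R(u_i) = u_{i+1}$ and $R(v_j) = v_{j+1}$.
On basis elements, \eqref{RB} reduces to Pascal's rule
$\binom{i+j+2}{i+1} = \binom{i+j+1}{i+1}+\binom{i+j+1}{i}$.
We have $R^n(1) = 0$ and $R^{2n} = 0$, but $R^{2n-1}(v_{-n}) = v_{n-1}\neq0$.

\begin{thebibliography}{99}

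\bibitem{Alhussein}
H. Alhussein, Gr\"obner---Shirshov bases of Rota---Baxter algebra of weight $\lambda$
with spectrum lying in $\{0,-\lambda\}$, arXiv:2507.01614.

\bibitem{Baxter}
G. Baxter, An analytic problem whose solution follows from a simple algebraic identity,
Pacific J. Math. {\bf 10} (1960), 731--742.

\bibitem{GonGub}
M. Goncharov, V. Gubarev, Double Lie algebras of a nonzero weight, arXiv:2104.13678.

\bibitem{Unital}
V. Gubarev, Rota---Baxter operators on unital algebras,
Mosc. Math. J. {\bf 21} (2021), no.~2, 325--364.

\bibitem{Spectrum}
V. Gubarev, Spectrum of Rota---Baxter operators,
Internat. J. Algebra Comput. {\bf 35} (2025), no.~5, 687--712.
Statement numbers refer to arXiv:2006.02654.

\bibitem{Extremal}
V. Gubarev, Extremal Rota---Baxter operators on matrix algebras, arXiv:2609.05647.

\bibitem{Guo}
L. Guo, An Introduction to Rota---Baxter Algebra, International Press, Somerville, MA, 2012.

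\bibitem{Jacobson}
N. Jacobson, Rational methods in the theory of Lie algebras,
Ann. of Math. {\bf 36} (1935), 875--881.

\bibitem{Kleinecke}
D.\,C. Kleinecke, On operator commutators,
Proc. Amer. Math. Soc. {\bf 8} (1957), 535--536.

\bibitem{Miller66}
J.\,B. Miller, Some properties of Baxter operators,
Acta Math. Acad. Sci. Hungar. {\bf 17} (1966), 387--400.

\bibitem{Miller69}
J.\,B. Miller, Baxter operators and endomorphisms on Banach algebras,
J. Math. Anal. Appl. {\bf 25} (1969), 503--520.

\bibitem{QiaoPei}
L. Qiao, J. Pei, Representations of polynomial Rota---Baxter algebras, arXiv:1709.00121.

\bibitem{Rota}
G.-C. Rota, Baxter algebras and combinatorial identities. I,
Bull. Amer. Math. Soc. {\bf 75} (1969), 325--329.

\bibitem{Savelyev}
A. Savelyev, Rota---Baxter operators on extraspecial groups, arXiv:2608.28291.

\bibitem{Shirokov}
F.\,V. Shirokov, Proof of a conjecture of Kaplansky,
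Uspekhi Mat. Nauk {\bf 11} (1956), no.~4, 167--168.

\end{thebibliography}

\end{document}
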